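\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Fast deterministic connectivity oracles in small space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parter and Tzalik recently gave a deterministic oracle of $\tO(n\sqrt f)$ bits that finds the connected components of an $n$-vertex graph after $f$ edge failures in time $\tO(f)$. They asked whether this query time is possible in less space. We show that it is.

For at most $f$ failures we present a deterministic oracle of $\tO(n\cdot\min(f^{4/9},n^{4/5}))$ bits that processes a failure set $F$ in time $\tO(|F|)$. This is the first deterministic oracle with truly subquadratic space and near-linear query time for all failure sets.

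When the number of failures is unrestricted, we also obtain an oracle of $\tO(n^{7/4})$ bits with query time $\tO(n^2)$. The space matches the best bound known for any query time, and the time is within logarithmic factors of the length of a largest query.
\end{abstract}

\section{Introduction}

A connectivity oracle stores a graph $G=(V,E)$ so that, given a set $F\subseteq E$ of failed edges, it can report the connected components of $G-F$. P\u{a}tra\c{s}cu and Thorup~\cite{PaTh} showed how to process $F$ deterministically in time $\tO(|F|)$ using linear space. For $|F|\le f$, the sparse certificates of Nagamochi and Ibaraki~\cite{NI} reduce the space to $\tO(nf)$ bits. With randomization $\tO(n)$ bits suffice~\cite{AGM,DP}, but the answer is then only guaranteed for queries chosen independently of the stored data.

\medskip\noindent{\bf Deterministic oracles in small space.}
Khanna, Konrad and Putterman~\cite{KKP} used the promise $F\subseteq E$ to obtain $\tO(n\sqrt f)$ bits. Parter and Tzalik~\cite{PaTz} improved this to $\tO(n\cdot\min(f^{2/5},n^{3/4}))$ bits with exponential query time, and proved a lower bound of $\tOm(nf^{1/4})$. The bound $\tO(n^{7/4})$ was found independently by Khanna, Putterman and Sudan~\cite{KPS}, and Yao and Liu~\cite{YL} achieved it with polynomial query time. For query time $\tO(f)$ the best known space is $\tO(n\sqrt f)$~\cite{PaTz}, which for large $f$ is the size of the adjacency matrix. Whether it can be reduced is posed as an open problem in~\cite{PaTz}.

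\medskip\noindent{\bf Our contribution.}
\begin{itemize}
\item A deterministic oracle with $\tO(n\cdot\min(f^{4/9},n^{4/5}))$ bits and query time $\tO(|F|)$, answering the question (Theorem~\ref{t1}).
\item A deterministic oracle for arbitrary failure sets with $\tO(n^{7/4})$ bits and query time $\tO(n^2)$ (Theorem~\ref{t2}).
\end{itemize}
Space refers to the stored data, and a query may use working memory proportional to its running time. We do not bound the preprocessing time: the stored objects are shown to exist and can be found by exhaustive search.

\section{Preliminaries}

\subsection{Definitions}

{\bf Graphs and queries.}
Graphs are simple and undirected, $V=\{1,\dots,n\}$, and $n$ is large. The notation $\tO,\tOm$ hides powers of $\log n$. A query lists the endpoints of the edges in $F\subseteq E$. A \emph{component} always means a component of $G-F$. After processing $F$, the oracle must return an identifier of the component of any vertex in time $\tO(1)$. The structure of~\cite{PaTh} does this deterministically with $\tO(n+|E|)$ bits and processing time $\tO(|F|)$.

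Our algorithms maintain a partition of $V$ into \emph{classes}, each contained in a component. To \emph{merge} vertices is to unite their classes.

\medskip\noindent{\bf Linear algebra.}
We write $M[I,J]$ for a submatrix, $M[S]=M[S,S]$, and $M(I,J)$ for the sum of the entries of $M[I,J]$. Norms are Euclidean or spectral unless indicated. Let $H=1+\ln n$. We use two facts.
\begin{itemize}
\item[(H)] For $y_1\ge\dots\ge y_q\ge0$ with $q\le n$, some $j$ has $jy_j\ge\sum_iy_i/H$.
\item[(DK)] If $N,N'$ are symmetric and the two largest eigenvalues of $N$ differ by $g$, then the sine of the angle between top eigenvectors of $N$ and $N'$ is at most $2\|N-N'\|/g$~\cite{YWS}.
\end{itemize}

\noindent{\bf Buckets.}
Let $\varepsilon=10^{-3}$. A \emph{$t$-family} consists of $\ell=O(\log n)$ partitions of $V$, each into $O(t)$ \emph{buckets}, such that every set $Y$ with $|Y|\le t$ meets at least $(1-\varepsilon)\ell|Y|$ buckets. This is a lossless expander. Random partitions have the property (see~\cite[Section 2.2]{YL}), and we store them in $\tO(n)$ bits. Counting incidences gives:
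\begin{itemize}
\item[(U)] If $1\le|Y|\le t$, some $y\in Y$ is the only member of $Y$ in at least $(1-2\varepsilon)\ell$ buckets.
\end{itemize}
Let $\mathcal M$ be a set of marked buckets. Its \emph{closure} within a set of vertices is formed as follows: while a new vertex has at least $\ell/10$ marked buckets, add it and mark all its buckets. With a queue this takes near-linear time.

\begin{lemma}\label{closure}
If $11|\mathcal M|/\ell<t$, the closure has at most $11|\mathcal M|/\ell$ vertices.
\end{lemma}
\begin{proof}
The first $z\le t$ added vertices meet at least $0.999\ell z$ and at most $|\mathcal M|+0.9\ell z$ buckets.
\end{proof}

\subsection{Sketches and signs}

The \emph{sketch} of a vertex $v$ in a graph $R$ records, for each bucket, the number of neighbors of $v$ in it and the sum of their names. It has $\tO(t)$ bits, and an edge is subtracted in time $\tO(1)$. If $v$ has degree at most $t$, we recover its edges in time $\tO(t)$ by repeatedly reading a bucket with count one, which exists by (U); compare~\cite{EG}.

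For $C\subseteq V$ and buckets $T,T'$ put
\[
\Phi_C(T,T')=\sum_{u\in T,\ v\in T',\ uv\in R}\bigl(1_C(u)-1_C(v)\bigr)\cdot(1,u,v),
\]
and let $\phi_C(T,T')$ be its first coordinate. This is the balance identity of~\cite{PaTz}, extended by names. The table $\Phi_C$ is additive in $C$ and vanishes if no edge leaves $C$. It is computed from the sketches of the vertices of $C$ in time $\tO(|C|t+t^2)$.

As in~\cite{KPS,PaTz} we repeatedly halve the graph by a function with a short description. For a function $\chi$ from pairs to $\pm1$ and a graph $P$, let $\chi_P$ be the adjacency matrix of $P$ signed by $\chi$, and let $\vol(S)$ be the sum of the $P$-degrees in $S$.

\begin{lemma}\label{signs}
There is $\lambda=O(\sqrt{\log n})$ with the following property. For every graph $P$ and integers $k,r\ge1$ there is a function $\chi$, stored in $\tO(kr)$ bits and evaluated on $N$ pairs in time $\tO(N+kr)$, such that at most half of the edges of $P$ are negative and:
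\begin{itemize}
\item[(S1)] $\|\chi_P[I,J]\|\le\frac\lambda2\sqrt{|I|+|J|}$ whenever $|I\cup J|\le kr$.
\item[(S2)] If $kr\ge n$, then $\sum_{i<j}|\chi_P(C_i,C_j)|\le\lambda n^{3/2}$ for any $q\le\sqrt n$ disjoint sets $C_1,\dots,C_q$.
\item[(S3)] If all nonzero degrees are at least $k$, then $|\chi_P(S,V\setminus S)|\le\lambda\vol(S)/\sqrt k$ for all $S$.
\end{itemize}
\end{lemma}
\begin{proof}
Take one bit of the value of a random polynomial of degree $O(kr\log n)$ over a binary field of size $\Theta(n^2)$. Fast multipoint evaluation gives the time bound. As long as the signs are $2j$-wise independent, Khintchine's and Markov's inequalities show that $|\sum_ea_e\chi(e)|\le\sqrt{8j}\,\|a\|$ except with probability $4^{-j}$.

For (S1) let $S=I\cup J$ and $s=|S|$. The norm of $\chi_P[S]$ is at most twice the maximum of $|x^\top\chi_P[S]x|$ over a net of $9^s$ unit vectors. Each of these forms has $\|a\|^2\le2$. Use $j=\Theta(s\log n)$ and a union bound over $S$ and $x$. For (S2) there are $2^{O(n\log n)}$ choices of the sets and of one sign for each term, and $\|a\|\le n$. Use $j=\Theta(n\log n)$.

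For (S3) discard isolated vertices. Let $B_e=D^{-1/2}L_eD^{-1/2}$, where $L_e$ is the Laplacian of the edge $e$ and $D$ is the degree matrix. Then $\|\sum_eB_e^2\|\le4/k$. The matrix Khintchine inequality~\cite{Tr} states that
$\mathbb E\operatorname{tr}(\sum_e\chi(e)B_e)^{2j}\le n(2j\|\sum_eB_e^2\|)^j$.
With $j=\Theta(\log n)$ it gives $\|\sum_e\chi(e)B_e\|\le\lambda/\sqrt k$. Evaluate the quadratic form at $D^{1/2}1_S$.

Each property fails with probability below $1/4$. Finally, negate $\chi$ if most edges are negative.
\end{proof}

\subsection{Summarizing a stream of outer products}\label{fd}

For an $h\times b$ matrix $X$, the product $X^\top X$ is the sum of the outer products of the rows of $X$. {\sc Frequent Directions}~\cite{GLPW}, a matrix version of the Misra--Gries algorithm~\cite{MG}, summarizes this sum deterministically by a matrix $Y$ with $O(d)$ rows such that
\[
\|X^\top X-Y^\top Y\|\le\|X\|_F^2/d .
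\]
It appends $d$ rows at a time and then decreases all squared singular values by the $d$th largest, stopping at zero. One such step diagonalizes $YY^\top$ and performs two matrix products. Using Jacobi's method~\cite{GvL} and multiplication of $d\times d$ matrices in $O(d^{5/2})$ operations~\cite{CW}, it takes time $\tO(d^3+bd^{3/2})$.

Real numbers are kept to $O(\log n)$ bits. The resulting errors are inverse polynomial and are absorbed by the slack in our inequalities.

\section{An oracle for a bounded number of failures}

\subsection{Intuition and key lemma.}

Suppose that the negative edges of a subgraph $P$ of $G$ have been dealt with recursively. We are left with the following \emph{merging problem}.

Let $R=P-F$. The vertices of $P$ are split into a set $\Gamma$, which is empty or lies in one class, and a set $W$ with $|W|\le kr$. Every negative edge of $R$ lies inside a class, and none joins $\Gamma$ to $W$. We must merge classes until every edge of $R$ lies inside a class.

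We assume $k\ge r^3\log^cn$. The constant $c$ is chosen last, so that all quantities $\tO(r^3)$ below are much smaller than $k$. We store $\chi$ from Lemma~\ref{signs}, the signed degrees $\chi_P(v,V)$, and the sketches of $P$ for a $k$-family and for a $t$-family, where $t=\tO(r^3)$ is fixed in Lemma~\ref{locate}. Apart from $\chi$ and the families, this is $\tO(k)$ bits per vertex.

We first subtract $F$ from the data of the vertices in $W$. While some $v\in W$ has degree at most $k$, we recover its edges, merge their endpoints, and remove $v$ from $W$. For the rest of this merging problem the recovered edges count as failed. Every remaining vertex of $W$ has degree above $k$. Let $m=|W|$. If $m\le k$, each of them has a neighbor in $\Gamma$, so we merge $W$ with $\Gamma$ and are done. Assume $m>k$.

Define $W\times W$ matrices $A$ and $X$ from the classes at this moment. If $u,v$ are in the same class, put $A_{uv}=X_{uv}=1$. Otherwise put $A_{uv}=1_{uv\in R}$ and $X_{uv}=-(\chi_{P\cap F})_{uv}$. The matrix $A$ is unknown, dominates the adjacency matrix of $R$ on $W$, and vanishes between different components. The matrix $X$ is known.

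Between different classes all edges of $R$ are positive, so there $X-A=-\chi_P$. The within-class part of $\chi_P$ is the average of $D\chi_PD$ over diagonal sign matrices $D$ that are constant on classes. Hence (S1) gives
\begin{equation}\label{noise}
\|(X-A)[I,J]\|\le\lambda\sqrt{|I|+|J|}\qquad(I,J\subseteq W).
\end{equation}
We do not write $X$ down. Sums $X(v,J)$ are obtained from the failed edges at $J$ and the sizes of the classes within $J$.

Our task is thus to find the blocks of $A$ from a noisy copy. We cannot afford to diagonalize $X$, and we have no random starting vector for the power method. The key lemma uses the summary of a small submatrix instead.

\begin{lemma}\label{core}
There is $b=\tO(r^3)$ such that for each $\rho\in[1/(8Hr),1]$ there is $h=\tO(\rho^{-3})$, $h\le b$, with the following property. Given $I,J\subseteq W$ with $|I|=h$, $|J|\le b$ and $X(I,J)\ge\rho hb/2$, we can find in time $\tO(r^7)$ a \emph{core} $J'\subseteq J$ with $|J'|=\tOm(\rho b)$ and $|J'|\ge32\lambda^2/\rho^2$, all but $\rho|J'|/4$ of whose vertices lie in one component.
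\end{lemma}
\begin{proof}
Columns with sum below $\rho h/4$ contribute at most $\rho hb/4$. Grouping the others by powers of two gives $D\ge\rho h/4$ and a set $S_0$ of columns with sums in $(D/2,D]$ such that $X(I,S_0)=\tOm(\rho hb)$. Put $X_0=X[I,S_0]$, $A_0=A[I,S_0]$ and $\sigma=\|X_0\|$. Then
\begin{equation}\label{sig}
\sigma^2\ge\frac{X(I,S_0)^2}{h|S_0|}=\tOm(\rho bD)=\tOm(\rho^2hb).
\end{equation}
By \eqref{noise}, $\|X_0-A_0\|\le\nu:=\lambda\sqrt{2b}$. Let $\gamma=1/(20\log n)$ and $\delta=\gamma\sigma^2/100$. By \eqref{sig} we can fix $h\ge\rho^{-3}$ of order $\tO(\rho^{-3})$, independently of $b$, so that
\[
\nu/\sigma\le\gamma\sqrt\rho/(300\sqrt H).
\]
For $N=X_0^\top X_0$ and $M=A_0^\top A_0$ we get $\|N-M\|\le3\nu\sigma\le\delta$. Since $\|X_0\|_F^2\le hb$, a summary $Y$ with $d=\tO(\rho^{-2})$ gives $\|N-N'\|\le\delta$ for $N'=Y^\top Y$.

Start with $S=S_0$. Let $\mu_1\ge\mu_2$ be the largest eigenvalues of $N'[S]$, with $\mu_2=0$ if $|S|=1$. Suppose $\mu_2>(1-\gamma)\mu_1$. Rotating a unit vector $y$ to $-y$ in the plane of the two eigenvectors exchanges its positive and negative parts $y^+,y^-$. Trying a constant number of angles therefore gives $y$ with $\|y^\pm\|^2\ge1/3$. As $M$ is entrywise nonnegative,
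\[
(1-\gamma)\mu_1-2\delta\le y^\top My\le(y^+)^\top My^++(y^-)^\top My^- .
\]
Each term on the right is at most $(\mu_1+2\delta)\|y^\pm\|^2$. So both $y^+$ and $y^-$ have Rayleigh quotient at least $\mu_1-3\gamma\mu_1-12\delta\ge\mu_1-4\gamma\sigma^2$ with respect to $N'$. We replace $S$ by the smaller of their supports and repeat.

After at most $\log n$ steps we have $\mu_2\le(1-\gamma)\mu_1$ and $\mu_1\ge3\sigma^2/4$. Then $N[S]$ has top eigenvalue at least $\sigma^2/2$ and gap at least $\gamma\sigma^2/2$. Let $y$ now be its unit top eigenvector. By (DK) it is close to the top eigenvector of $N'[S]$, so $\tO(1)$ steps of the power method started there compute $y$.

The matrix $M[S]$ vanishes between different components, so it has a top eigenvector supported in one component $K$. By (DK), the part of $y$ outside $K$ has squared norm at most $(12\nu/(\gamma\sigma))^2\le\rho/(625H)$. Sort the coordinates of $y$ by absolute value and use (H) to find $j$ with $jy_j^2\ge1/H$. Let $J'$ consist of the first $j$ coordinates. At most $\rho j/4$ of them lie outside $K$.

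To bound $j$, restrict the eigenvalue equation to $J'$. This gives $H^{-1/2}\le2\|X[I,J']\|/\sigma$, and hence $\|A[I,J']\|\ge\sigma/(4\sqrt H)$. Since $A$ has entries 0 and 1,
\[
\sigma^2/(16H)\le A(I,J')\le Dj+\nu\sqrt{hj}.
\]
Thus $j=\tOm(\sigma^2/D)$ or $j=\tOm(\sigma^4/(\nu^2h))$. By \eqref{sig} and $h\ge\rho^{-3}$, both give $j=\tOm(\rho b)$. A sufficiently large $b=\tO(r^3)$ ensures $j\ge32\lambda^2/\rho^2$.

The summary takes time $\tO((1+h/d)(d^3+bd^{3/2}))=\tO(r^7)$. The eigenvectors of each $N'[S]$ cost as much as one step of the summary, and the power method costs $\tO(hb)$.
\end{proof}

\subsection{The algorithm.}

A \emph{cell} is a set of vertices to which the analysis assigns a component, its \emph{home}. Its vertices outside the home are \emph{exceptions}. The function {\sc Prepare} in Figure~\ref{alg} finds a small number of cells and removes their exceptions. The function {\sc Finish} handles the edges that remain between them.

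\begin{figure}[ht]
{\bf function} {\sc Prepare}
\begin{enumerate}\itemsep0pt
\item Remove the vertices of degree at most $k$ from $W$, as described above.
\item Form cells from the vertices with many estimated neighbors in a core (Lemma~\ref{cells}).
\item Group the cells and reassign the vertices (Lemma~\ref{vote}).
\item Find a set $Z$ containing all exceptions (Lemma~\ref{locate}) and remove it from the cells.
\item Merge the vertices of each cell. Split the cells into cells of size at most $k$.
\item Merge cells $C,C'$ whenever $\|X[C,C']\mathbf 1\|>\sqrt2\lambda k$.
\end{enumerate}
{\bf function} {\sc Finish}
\begin{enumerate}\itemsep0pt
\item Let the \emph{parts} be the singletons of $Z$ and the classes restricted to $(W\setminus Z)\cup\Gamma$.
\item While there are buckets $T,T'$ of the $k$-family such that exactly one part $C$ has $\phi_C(T,T')>0$, merge $C$ with a part $C'$ having $\phi_{C'}(T,T')<0$, and replace both by their union.
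\end{enumerate}
\caption{The two functions shared by our oracles.}\label{alg}
\end{figure}

\noindent{\bf Correctness.}

\begin{lemma}\label{cells}
We can find $\tO(m/k)$ disjoint cells, each with at most $e_0=\tO(r^2)$ exceptions, that cover all but $k/100$ vertices of $W$. One of them is $C_0=\{v:X(v,W)<k/2\}$.
\end{lemma}
\begin{proof}
The home of $C_0$ is the component of $\Gamma$, or any component if $\Gamma$ is empty. An exception $v\in C_0$ has no neighbor in $\Gamma$, so $A(v,W)>k$. By \eqref{noise}, $\|(X-A)\mathbf 1\|^2\le2\lambda^2m^2$, so there are at most $8\lambda^2r^2$ such vertices.

Split $W$ into at most $2m/b$ blocks of size at most $b$. Let $v\notin C_0$ and apply (H) to its positive block sums. We get a power of two $\rho\le1$ such that $X(v,J)\ge\rho b$ for at least $k/(4H\rho b)$ blocks $J$. This is at least a $k/(8H\rho m)$ fraction of the blocks, and in particular $\rho\ge1/(8Hr)$. For each $\rho$, greedy set cover therefore selects $\tO(\rho m/k)$ blocks and assigns every vertex with this $\rho$ to a selected block $J$ with $X(v,J)\ge\rho b$.

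Fix $\rho$ and a selected block $J$. While at least $h$ of its assigned vertices are unplaced, apply Lemma~\ref{core} to $h$ of them and the current $J$. Make a cell of all unplaced assigned vertices with $X(v,J')\ge\rho|J'|/2$, and delete the core $J'$ from $J$. The cores are disjoint, so every unplaced vertex keeps $X(v,J)\ge\rho b/2$ and the lemma remains applicable. The block yields $\tO(1/\rho)$ cells and leaves fewer than $h$ vertices unplaced. In total there are $\tO(m/k)$ cells and $\sum_\rho\tO(\rho r\cdot\rho^{-3})=\tO(r^3)$ unplaced vertices.

The home of a cell is the component containing most of its core $J'$. Every exception has $A(v,J')\le\rho|J'|/4$. For the set $I$ of exceptions, \eqref{noise} gives $\rho^2|I||J'|\le16\lambda^2(|I|+|J'|)$. Since $|J'|\ge32\lambda^2/\rho^2$, it follows that $|I|\le32\lambda^2/\rho^2=\tO(r^2)$.
\end{proof}

A second assignment turns the bound for each cell into a bound for all cells together.

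\begin{lemma}\label{vote}
We can partition $W$ into $\tO(m/k)$ cells with at most $e=\tO(r^2)$ exceptions in total.
\end{lemma}
\begin{proof}
Split the cells of Lemma~\ref{cells} into $p=\tO(m/k)$ cells of size at most $k$. Put $\tau=k/(40Hp)$. Our assumption on $k$ gives $\tau\ge2e_0$ and $\tau^2\ge8\lambda^2k$. Let $y(v,C)=X(v,C)$ if this is at least $\tau$, and $y(v,C)=0$ otherwise.

Fix $C$, and let $I$ be the set of vertices outside its home with $y(v,C)>0$. They have $A(v,C)\le e_0\le y(v,C)/2$. By \eqref{noise}, $\Sigma:=\sum_{v\in I}y(v,C)^2\le4\lambda^2(|I|+k)k$. Since $|I|\le\Sigma/\tau^2$, we get $\Sigma\le8\lambda^2k^2$. Consequently two cells with
\begin{equation}\label{join}
\sum_v\min(y(v,C),y(v,C'))^2>16\lambda^2k^2
\end{equation}
have the same home. Form \emph{groups} by joining all such pairs. Assign each $v\notin C_0$ to the group maximizing the sum of $y(v,C)$ over its cells. The new cells are $C_0$ and, for each group, the vertices assigned to it, with the home of the group.

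Call $v$ \emph{distorted} if $\sum_C|(X-A)(v,C)|>p\tau$. Then $\sum_C(X-A)(v,C)^2>p\tau^2$. For the set $I$ of distorted vertices, \eqref{noise} gives $|I|p\tau^2\le p\lambda^2(|I|+k)k$, so $|I|=\tO(p^2)$.

For $v\notin C_0$ we have $\sum_Cy(v,C)\ge k/2-k/100-p\tau\ge k/3$. By (H), for some $j$ there are $j$ cells with $y(v,C)\ge k/(3Hj)$. If no group contains more than half of them, at least $j^2/4$ of their pairs lie in different groups. Then $v$ contributes at least $k^2/(36H^2)$ to the sums in \eqref{join} for pairs that were not joined. This can happen for only $\tO(p^2)$ vertices.

Every other $v\notin C_0$ is assigned to a group with sum at least $k/(6H)$. If $v$ is not distorted, it has at least $k/(6H)-p\tau>pe_0$ neighbors in that group according to $A$. One of them is not an exception, so $v$ lies in the home of the group.
\end{proof}

\begin{lemma}\label{locate}
We can find $Z\subseteq W$ of size $\tO(r^3)$ containing all exceptions.
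\end{lemma}
\begin{proof}
Regard $\Gamma$ as one more cell, with no exceptions and with $\phi_\Gamma=-\phi_W$. Let $p=\tO(r)$ be the worst-case bound on the number of cells, and let $t\le k$ be a large constant times $pe$. We use the $t$-family. For buckets $T,T'$ let $a(T,T')$ be the vector $(\phi_C(T,T'))_C$ modulo a fixed prime larger than $n$.

For each $T'$ we pack the vectors $a(T,T')$ into $e\ell$ linearly independent sets, in the manner of~\cite{NI}. A vector is put into the first set that does not span it, and is discarded if all sets span it.

Call $T'$ \emph{clean} if it contains no exception. For a component $K$ let $s_K$ indicate the cells with home $K$. If $T'$ is clean, only edges with an exception in $T$ contribute to $\langle s_K,a(T,T')\rangle$. This inner product is thus nonzero for at most $e\ell$ buckets $T$. None of these vectors is discarded, since otherwise each of the $e\ell$ sets would contain another one.

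Let $z$ be the only exception in $T$, and let $K$ be its component. For clean $T'$, the inner product equals minus the number of neighbors of $z$ in $T'$. As $z$ has degree above $t$, its neighbors meet at least $(1-\varepsilon)\ell t-e\ell\ge\ell t/2$ clean buckets. So $a(T,T')$ is kept for at least $\ell t/2$ buckets $T'$.

Mark every $T$ with this last property. There are $O(\ell t)$ buckets $T'$, each keeping at most $pe\ell$ vectors, so $O(pe\ell)$ buckets are marked. Let $Z$ be their closure within $W$. By Lemma~\ref{closure}, $|Z|=O(pe)$.

Suppose that some exceptions lie outside $Z$. By (U), one of them is the only such exception in most of its buckets. Each of these buckets contains a vertex of $Z$ or contains no other exception. In both cases it is marked, contradicting the definition of the closure.
\end{proof}

Step 5 of {\sc Prepare} is therefore correct. So is step 6, because by \eqref{noise} its test implies $A[C,C']\ne0$. Afterwards there are $\tO(r)$ cells, each inside a class, and cells in different classes satisfy
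\begin{equation}\label{left}
\|A[C,C']\mathbf 1\|\le3\lambda k .
\end{equation}

\begin{lemma}\label{finish}
Suppose that all but $k^2/8$ of the edges of $R$ between different parts touch a set $Z_1$ of at most $k/4$ vertices. Then {\sc Finish} solves the merging problem.
\end{lemma}
\begin{proof}
The values $\phi_C(T,T')$ of the parts in one component sum to zero. If exactly one part is positive, a negative part therefore exists and lies in the same component. So all merges are correct, and they preserve the hypothesis.

Suppose some edge joins different parts. For a bucket $T'$ let $Y(T')$ be the set of vertices joined to $T'$ by such an edge. We claim that $1\le|Y(T')|\le k$ for some $T'$. This is clear if these edges have at most $k$ endpoints. Otherwise $k$ endpoints meet at least $\ell k/2$ buckets disjoint from $Z_1$. The edges between parts that avoid $Z_1$ have at most $\ell k^2/4$ incidences with buckets, so one of these buckets has at most $k/2$. It satisfies $|Y(T')|\le k/2+|Z_1|$.

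By (U), some bucket $T$ contains exactly one vertex $u$ of $Y(T')$. The part of $u$ is then the only positive part at $(T,T')$, and the loop continues.
\end{proof}

\noindent{\bf Running time.}

\begin{lemma}\label{time}
If $W$ initially has $m_0$ vertices, the two functions take time $\tO(|F\cap P|+m_0k+m_0r^7/k)$.
\end{lemma}
\begin{proof}
Step 1 takes time $\tO(|F\cap P|+m_0k)$ and adds at most $m_0k$ failed edges. If we continue, then $kr\le k^2\le mk$, which pays for evaluating $\chi$.

The $\tO(m/k)$ cores cost $\tO(r^7)$ each. A vertex lies in at most one core for each $\rho$. So all sums of $X$ over blocks, cores and cells, as well as the set covers, take time $\tO(|F\cap P|+m_0k)$. The sums in \eqref{join} take time $\tO(mr^2)$.

In Lemma~\ref{locate} the spans of the independent sets are nested. A vector is therefore placed by binary search in time $\tO((m/k)^2)$. There are $\tO(r^6)$ vectors, which gives $\tO(mr^7/k)$.

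In {\sc Finish} the tables of the parts have $\tO(mk)$ nonzero entries in total. We maintain the positive and negative parts of each pair of buckets, and always add the smaller table to the larger. This takes time $\tO(mk)$.
\end{proof}

\subsection{Analysis of the oracle.}

\begin{theorem}\label{t1}
Every $n$-vertex graph has a deterministic connectivity oracle of $\tO(n\cdot\min(f^{4/9},n^{4/5}))$ bits that processes any $F\subseteq E$ with $|F|\le f$ in time $\tO(|F|)$.
\end{theorem}
\begin{proof}
It suffices to achieve time $\tO(f)$, since we can store an oracle for every power of two up to $2f$. Let $\varphi=1/(16\log n)$, $k=\lceil\min(f^{4/9},n^{4/5})\log^{c+1}n\rceil$ and $r=\lceil\min(8f/(\varphi k^2),n/k)\rceil$. Then $k\ge r^4\log^cn$ and $kr=\tO(f)$.

\emph{The merging problem.} Run {\sc Prepare}. For a cell $C$, the number of edges of $R$ between $C$ and $\Gamma$ is
\[
\chi_R(C,\Gamma)=\chi_R(C,V)+\chi_{P\cap F}(C,W)-\chi_P(C,W).
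\]
The first two terms are known, and the last has absolute value at most $\lambda m\sqrt k$ by (S1). Merge $C$ with $\Gamma$ if the known terms sum to more than $\lambda m\sqrt k$. Any other cell has at most $2\lambda m\sqrt k$ edges to $\Gamma$. By \eqref{left}, two cells in different classes are joined by at most $3\lambda k^{3/2}$ edges. Hence $\tO(r^2k^{3/2})\le k^2/8$ edges between parts avoid $Z$, and Lemma~\ref{finish} applies. Since $r^7\le k^2$, the time is $\tO(|F\cap P|+m_0k)$.

\emph{The stored data.} Let $G_0=G$. Apply two rules to $G_i$ for as long as possible. If a vertex has positive degree below $k$, move its edges to a set $E^*$. If a set $S$ has at most half the volume of its current connected piece and fewer than $\varphi\vol(S)$ edges leave it, set these edges aside. Charge them to the edge endpoints in $S$. Each endpoint is charged at most $2\log n$ times, so at most a quarter of the edges are set aside.

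What remains are vertex-disjoint induced \emph{pieces} with minimum degree at least $k$ and conductance at least $\varphi$. Apply Lemma~\ref{signs} to their union. Let $G_{i+1}$ consist of the edges set aside and the negative edges of the pieces. It has at most three quarters of the edges of $G_i$, so there are $O(\log n)$ levels. By (S3), a set $S$ with at most half the volume of its piece is left by at least $\varphi\vol(S)/4$ negative edges. In particular, the negative edges of a piece connect it.

For each piece we store its vertices and the data of the merging problem. We also store a spanning tree of negative edges, with a depth-first order and the prefix volumes of this order. Finally we store $E^*$, which has $\tO(nk)$ edges, and its structure from~\cite{PaTh}. The total is $\tO(nk)$ bits.

\emph{A query.} Using $E^*$, the pieces and the signs, we find the failed edges of every level in time $\tO(f+kr)$. The initial classes are the components of $(V,E^*\setminus F)$. Merges are recorded by union--find on their identifiers.

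We process the levels from last to first. When level $i$ is reached, every surviving edge of $G_{i+1}$ lies inside a class. A piece without failures is then already inside a class. In any other piece $P$, the failed tree edges cut the depth-first order into $O(|F\cap P|)$ intervals, each inside a class. We look up one vertex per interval and let $\Gamma$ be the class of largest volume in $P$, restricted to $P$. The other intervals list the remaining vertices $W$.

All negative edges of $P$ between different classes have failed. Therefore $\vol(W)\le8|F\cap P|/\varphi$ and $|W|\le8|F\cap P|/(\varphi k)$. In particular $|W|\le kr$, and we solve the merging problem in time $\tO(|F\cap P|)$.

Now every surviving edge of $G_i$ lies inside a class. After level 0 the classes are the components of $G-F$.
\end{proof}

\subsection{Comparison to previous work.}

Theorem~\ref{t1} saves a factor $f^{1/18}$ in space, up to logarithms, over the fast oracle of~\cite{PaTz}. That oracle, unlike ours, comes with polynomial preprocessing. We do not reach the bound $\tO(nf^{2/5})$ that~\cite{PaTz} obtain with exponential query time.

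The halving hierarchy and the bucket sketches are due to~\cite{KPS,PaTz}. The plan of estimating the surviving graph from the signed failures, forming a few approximate cells, and locating a common set of errors is due to Yao and Liu~\cite{YL}. They form cells by spectral splitting of the whole matrix and locate errors by solving polynomial systems. Lemmas~\ref{core}--\ref{finish} replace these steps and their search for fractional cuts.

\section{An oracle for arbitrary failure sets}

We needed $k\ge r^4\log^cn$ only to bound the total number of edges between the parts. For $k$ close to $r^3$ this number may exceed $k^2$. We show that these edges are covered by a few cuts with at most $k^2$ edges each, apart from edges at a small set of vertices, and decode the cuts separately.

All buckets in this section belong to the $k$-family. A \emph{placement} of a set $Q$ of vertex pairs is a tuple $(u,v,T,T')$ with $uv\in Q$, $u\in T$ and $v\in T'$. There are $2|Q|\ell^2$ placements. A placement \emph{collides} if another one has the same $(T,T')$.

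\begin{lemma}\label{iso}
If $Q$ has maximum degree at most $k$ and $|Q|\le k^2/2$, then at most $12\varepsilon|Q|\ell^2$ placements collide.
\end{lemma}
\begin{proof}
For a bucket $T'$ let $L(T')$ count the ordered pairs $(u,v)$ with $uv\in Q$ and $v\in T'$, and let $Y(T')$ be the set of their first vertices. Then $\sum L(T')=2|Q|\ell$. Expansion of each neighborhood gives $\sum|Y(T')|\ge(1-\varepsilon)2|Q|\ell$.

Sort the ordered pairs by their second vertex and deal them cyclically into $k$ piles. Each pile has at most $k$ pairs, with distinct second vertices. Expansion of these sets gives $\sum\min(L(T'),k)\ge(1-\varepsilon)2|Q|\ell$.

Since $|Y(T')|\le L(T')$, the three relations imply $\sum\min(|Y(T')|,k)\ge(1-2\varepsilon)2|Q|\ell$. Expanding once more, at least $(1-3\varepsilon)2|Q|\ell^2$ pairs $(T,T')$ are occupied. So at most a $6\varepsilon$ fraction of the placements collide.
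\end{proof}

Let $\Delta=\lfloor k/100\rfloor$. The next lemma uses majority decoding in the style of~\cite{SS}. Yao and Liu~\cite{YL} also decode sparse cuts on a product of two expanders. Here we first decode without knowing the vertices of high degree, and afterwards determine which answers can be trusted.

\begin{lemma}\label{decode}
Let the tables $\Phi_S$ of $q$ sets $S$ be given. Suppose there is an unknown set $Z_0$ with $|Z_0|\le\Delta/11$ such that, for each $S$, at most $k^2/2$ edges crossing $S$ avoid $Z_0$, and every vertex outside $Z_0$ has at most $\Delta$ edges crossing $S$. In time $\tO(qk^2+n)$ we can find a set $Z'$ of at most $22\Delta$ vertices and, for each $S$, exactly the crossing edges that avoid $Z'$.
\end{lemma}
\begin{proof}
Let $Z^*\supseteq Z_0$ be the closure within $V$ of the buckets meeting $Z_0$. By Lemma~\ref{closure}, $|Z^*|\le\Delta$. Call a bucket \emph{dirty} if it meets $Z^*$. A vertex outside $Z^*$ has fewer than $\ell/10$ dirty buckets.

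Fix $S$, and let $K$ be its set of crossing edges. Start with $\widehat K=\emptyset$ and repeat the following $O(\log n)$ times. Subtract the contribution of $\widehat K$ from $\Phi_S$. If the residual entry at $(T,T')$ is $\pm(1,u,v)$ with $u\in T\cap S$ and $v\in T'\setminus S$, it votes for $uv$. Toggle the membership in $\widehat K$ of every pair with more than $\ell^2/2$ votes. Then delete from $\widehat K$ all pairs at vertices of degree above $3\Delta$.

Let $Q$ be the set of pairs in $K\triangle\widehat K$ that avoid $Z^*$. Its maximum degree is at most $4\Delta$. We show that each round halves $|Q|$, so Lemma~\ref{iso} applies throughout. Entries without a dirty bucket depend only on $Q$, and a pair avoiding $Z^*$ has at least $0.81\ell^2$ such entries in each orientation.

A pair in $Q$ that is not toggled therefore has at least $0.3\ell^2$ colliding placements. There are at most $40\varepsilon|Q|$ such pairs. A toggled pair outside $Q$ that avoids $Z^*$ gets at least $0.3\ell^2$ votes from entries with collisions. There are at most $20\varepsilon|Q|$ such pairs.

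If a vertex outside $Z^*$ has degree above $3\Delta$ after toggling, it has more than $\Delta$ wrong pairs avoiding $Z^*$, and it loses at most $\Delta$ correct ones. So the deletions at most triple the number of errors, leaving at most $180\varepsilon|Q|\le|Q|/2$. In the end every pair of $K\triangle\widehat K$ touches $Z^*$.

Now consider the nonzero residual entries for all sets $S$, and choose a maximal collection of them in which no two share a bucket. Each has a dirty bucket, so they use at most $2\ell\Delta$ buckets. Mark these, and let $Z'$ be their closure within $V$. Then $|Z'|\le22\Delta$, at most $24\ell\Delta$ buckets are marked, and every nonzero residual entry has a marked bucket.

Fix $S$ again, and suppose that the set $Q'$ of pairs in $K\triangle\widehat K$ avoiding $Z'$ is nonempty. Entries with two unmarked buckets depend only on $Q'$. We find a nonzero one, which is a contradiction.

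If $Q'$ has maximum degree at most $k$, then $|Q'|\le k|Z^*|\le k^2/2$. At least a $0.81$ fraction of its placements have two unmarked buckets. By Lemma~\ref{iso} one of them does not collide, and its entry is nonzero.

Otherwise some $z\notin Z'$ has at least $k-3\Delta$ edges in $K\setminus\widehat K$. Their other endpoints meet more than $28\ell\Delta$ buckets. One of these, $T'$, is unmarked, is not dirty, and contains no $\widehat K$-neighbor of $z$. The function
\[
g(u)=\sum_{v\in T'}\bigl(1_S(u)-1_S(v)\bigr)\bigl(1_{uv\in K}-1_{uv\in\widehat K}\bigr)
\]
is supported on $Z^*$, and $g(z)\ne0$. Apply (U) to its support outside $Z'$. We get an unmarked bucket $T$ containing exactly one vertex $u$ of the support. The residual entry at $(T,T')$ has first coordinate $g(u)\ne0$.

Thus $\widehat K$ and $K$ agree on the pairs avoiding $Z'$. Each round takes time $\tO(k^2)$, and the closure takes time $\tO(n)$.
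\end{proof}

\begin{theorem}\label{t2}
Every $n$-vertex graph has a deterministic connectivity oracle of $\tO(n^{7/4})$ bits that processes any $F\subseteq E$ in time $\tO(n^2)$.
\end{theorem}
\begin{proof}
Let $k=\lceil n^{3/4}\log^cn\rceil$ and $r=\lceil n/k\rceil\le n^{1/4}$. Put $G_0=G$, apply Lemma~\ref{signs} to $G_i$, and let $G_{i+1}$ consist of its negative edges. For each of the $O(\log n)$ nonempty levels we store the data of the merging problem, in $\tO(nk)$ bits altogether.

A query starts with singleton classes and processes the levels from last to first. At level $i$ it solves the merging problem with $P=G_i$, $\Gamma=\emptyset$ and $W=V$, as follows.

Run {\sc Prepare}, and let $U_1,\dots,U_q$ be the classes restricted to $W\setminus Z$. They are unions of the $p=\tO(r)$ cells. Call a vertex \emph{heavy} if it lies in some $U_j$ and has more than $\Delta/2$ edges to the others. A heavy vertex $v$ has $\sum_{C'}A(v,C')^2\ge\Delta^2/(4p)$, summed over the cells outside its class. By \eqref{left} there are at most $36\lambda^2k^2p^3/\Delta^2=\tO(r^3)$ heavy vertices. Let $Z_0$ consist of $Z$ and the heavy vertices. Then $|Z_0|\le\Delta/11$.

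Form a graph on $U_1,\dots,U_q$ with weights $\max(X(U_j,U_{j'}),0)$, and put $\theta=\lambda n^{3/2}\le k^2/4$. Between these sets $A$ is the adjacency matrix of $R$ and $X-A=-\chi_P$. By (S2), the weight of every cut differs by at most $\theta$ from the number of edges of $R$ that cross it and avoid $Z$. In particular, sets in different components are separated by a cut of weight at most $\theta$.

Compute a Gomory--Hu tree~\cite{GH} of this graph in time $\tO(q^4)$. Removing any edge of this tree defines a minimum cut between its endpoints, and the edge carries the weight of that cut. We may therefore merge the endpoints of all tree edges of weight above $\theta$.

Each remaining tree edge defines a set $S\subseteq W\setminus Z$ crossed by at most $2\theta\le k^2/2$ edges avoiding $Z$. A vertex outside $Z_0$ has at most $\Delta/2+|Z|\le\Delta$ edges crossing $S$. Apply Lemma~\ref{decode} to these sets, and merge the endpoints of all edges it returns.

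Any two of the sets $U_j$ that are still in different classes are separated by one of the decoded cuts. Hence every edge of $R$ between different parts now touches $Z\cup Z'$, which has at most $23\Delta\le k/4$ vertices. By Lemma~\ref{finish}, {\sc Finish} completes the level.

The tables $\Phi_S$ are subtree sums, so computing and decoding them takes time $\tO(nk+qk^2)=\tO(nk)$. By Lemma~\ref{time} the rest takes time $\tO(|F|+nk+r^8)=\tO(n^2)$.
\end{proof}

\subsection{Comparison to previous work.}

Theorem~\ref{t2} has the same space as~\cite{KPS,PaTz,YL}, up to logarithmic factors. The decoder of~\cite{PaTz} examines all cuts. The decoder of~\cite{YL} runs in polynomial time, but works with dense rational matrices, and its stated bound on working memory is $O(n^{12})$ bits. Our query time is near-linear in the length of a largest query. The optimal space remains open even without a limit on the query time: the lower bound of~\cite{KPS,PaTz} is $\tOm(n^{3/2})$.

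\begin{thebibliography}{99}
\bibitem{AGM} K. J. Ahn, S. Guha, A. McGregor. Analyzing graph structure via linear measurements. \emph{SODA 2012}.
\bibitem{CW} D. Coppersmith, S. Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symbolic Comput.} 9(3), 1990.
\bibitem{DP} R. Duan, S. Pettie. Connectivity oracles for graphs subject to vertex failures. \emph{SIAM J. Comput.} 49(6), 2020.
\bibitem{EG} D. Eppstein, M. T. Goodrich. Straggler identification in round-trip data streams via Newton's identities and invertible Bloom filters. \emph{IEEE Trans. Knowl. Data Eng.} 23(2), 2011.
\bibitem{GLPW} M. Ghashami, E. Liberty, J. M. Phillips, D. P. Woodruff. Frequent Directions: simple and deterministic matrix sketching. \emph{SIAM J. Comput.} 45(5), 2016.
\bibitem{GvL} G. H. Golub, C. F. Van Loan. \emph{Matrix Computations}, 4th edition. Johns Hopkins University Press, 2013.
\bibitem{GH} R. E. Gomory, T. C. Hu. Multi-terminal network flows. \emph{J. SIAM} 9(4), 1961.
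\bibitem{KKP} S. Khanna, C. Konrad, A. Putterman. \emph{SODA 2027}. Cited after~\cite{PaTz}.
\bibitem{KPS} S. Khanna, A. Putterman, M. Sudan. Cited after~\cite{YL}, where it is reference 7.
\bibitem{MG} J. Misra, D. Gries. Finding repeated elements. \emph{Sci. Comput. Program.} 2(2), 1982.
\bibitem{NI} H. Nagamochi, T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica} 7, 1992.
\bibitem{PaTz} M. Parter, E. Tzalik. Deterministic fault-tolerant connectivity oracles with subquadratic space. arXiv:2611.06857, 2026.
\bibitem{PaTh} M. P\u{a}tra\c{s}cu, M. Thorup. Planning for fast connectivity updates. \emph{FOCS 2007}.
\bibitem{SS} M. Sipser, D. A. Spielman. Expander codes. \emph{IEEE Trans. Inf. Theory} 42(6), 1996.
\bibitem{Tr} J. A. Tropp. The expected norm of a sum of independent random matrices: an elementary approach. \emph{High Dimensional Probability VII}, 2016.
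\bibitem{YL} Z. Yao, S. Liu. Polynomial-time decoding of deterministic connectivity sketches under arbitrary valid edge deletions. arXiv:2612.25880, 2026.
\bibitem{YWS} Y. Yu, T. Wang, R. J. Samworth. A useful variant of the Davis--Kahan theorem for statisticians. \emph{Biometrika} 102(2), 2015.
\end{thebibliography}
\end{document}
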